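\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{property}[theorem]{Property}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\one}{\mathbf{1}}

\title{A linear algebra proof of the Erd\H{o}s-Ko-Rado bounds for flags in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Beule, Mattheus and Metsch bounded the size of a set of pairwise non-opposite flags in a finite projective or polar space, using the characters of Weyl groups and Iwahori-Hecke algebras. We give a short proof of all of their bounds, for maximal and partial flags in types $A_n$, $B_n$ and $D_n$, that needs no representation theory. The opposition matrix is a product of matrices with two eigenvalues each. Taking determinants on an eigenspace expresses the eigenvalue in terms of a few ranks, and these ranks are estimated by counting dimensions. The argument also shows why the reflection representation is responsible for the smallest eigenvalue in almost all cases.
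\end{abstract}

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR61} on intersecting families has analogues for subspaces of a finite vector space \cite{FW86} and for generators of a polar space \cite{PSV11,Sta80}. In both settings one looks for large cocliques in a graph that belongs to a commutative association scheme, and the eigenvalues of that scheme yield an upper bound.

De Beule, Mattheus and Metsch \cite{DMM22} extended this approach to sets of pairwise non-opposite flags, where the adjacency algebra is no longer commutative. Their main result is an upper bound for every self-opposite type of flag in the classical geometries. It is restated below as Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}. The later work on eigenspaces \cite{DMM24} and on the classification of the largest examples \cite{DHMM25,HLM24} takes this result from \cite{DMM22}, and we know of no other proof of it in this generality.

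The proof in \cite{DMM22} follows Brouwer \cite{Brouwer10}. The adjacency algebra is an Iwahori-Hecke algebra, its simple modules correspond to the irreducible characters of the Weyl group, and a theorem of Springer gives the eigenvalues of opposition, up to sign, in terms of character values. One then needs the classification of these characters by partitions or pairs of partitions, formulae for their values on reflections and on the longest element, and an optimisation over all partitions. Partial flags are treated by decomposing induced characters.

The purpose of this paper is to replace all of this by linear algebra. The opposition matrix is a product of matrices $T_1,\dots,T_n$, where $T_i$ changes the element of type $i$ of a maximal flag and has just two eigenvalues, its valency and $-1$. Comparing determinants on a suitable eigenspace $E$ shows that the eigenvalue is small in absolute value as soon as each $T_i$ has the eigenvalue $-1$ often enough on $E$. What we need is multiplicity at least $\dim(E)/n$. In types $A_n$ and $D_n$ this is immediate, because $n$ subspaces of codimension less than $\dim(E)/n$ have a non-zero vector in common. In type $B_n$ the same count handles $T_1,\dots,T_{n-1}$, and a comparison with a positive semidefinite matrix handles $T_n$.

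Several ingredients are old. The factorisation of the opposition matrix goes back to Iwahori \cite{Iwahori64}. The idea of using the centrality of its square and taking determinants is the one behind Springer's theorem \cite[Theorem 9.2.2]{GP00}, on which \cite{Brouwer10} rests. Adding up the codimensions of the fixed spaces of generators is a familiar device for linear groups; see Scott \cite{Scott77} for a stronger inequality of this kind. The passage to maximal flags and the use of the Delsarte-Hoffman bound are as in \cite{DMM22}. Our contribution consists of the rank estimates in Proposition~\ref{prop:simplylaced} and Lemma~\ref{lem:B}, which make the characters unnecessary. We assume only the axioms of a building and basic facts on the classical geometries and their Weyl groups.

\section{Generalities}

\subsection{Flags and opposition}

We consider the geometries of rank $n$ in Table~\ref{table}, with $n\geq 3$, and $n\geq 4$ in type $D_n$. The \textbf{type} of a subspace is its vector space dimension, except in the oriflamme complex of a hyperbolic quadric, where the $(n-1)$-spaces are omitted and we give the two classes of generators the types $n-1$ and $n$. A polar space has parameter $e\in\{0,\frac12,1,\frac32,2\}$ if every $(n-1)$-space lies in $q^e+1$ generators.

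Let $X$ be the set of maximal flags. An \textbf{$i$-panel} consists of all maximal flags that agree with a given one outside type $i$. We denote its size by $q_i+1$. The Weyl group $W$ has Coxeter generators $s_1,\dots,s_n$, length function $\ell$ and longest element $w_0$. Recall that $w_0$ is an involution and that conjugation by $w_0$ permutes the generators, and hence the types \cite[Chapter 1]{GP00}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l|c}
geometry & $W$ & parameters & $N=\ell(w_0)$\\ \hline
$\PG(n,q)$ & $A_n$ & $q_i=q$ & $n(n+1)/2$\\
polar space & $B_n$ & $q_i=q$ for $i<n$, \ $q_n=q^e$ & $n^2$\\
oriflamme complex & $D_n$ & $q_i=q$ & $n(n-1)$
\end{tabular}
\caption{The classical geometries.}\label{table}
\end{table}

These geometries are buildings. We use this through the following part of the axioms and their first consequences \cite[Section 5.1]{AB08}.

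\begin{property}\label{property}
There is a map $\delta:X\times X\to W$ such that for all $x,y,z\in X$ and all $i$:
\begin{enumerate}
\item $\delta(y,x)=\delta(x,y)^{-1}$. Moreover, $\delta(x,y)=1$ if and only if $x=y$, and $\delta(x,y)=s_i$ if and only if $x$ and $y$ are distinct members of an $i$-panel.
\item If $\delta(x,y)=s_i$, $\delta(y,z)=w$ and $\ell(s_iw)>\ell(w)$, then $\delta(x,z)=s_iw$.
\item If $\delta(x,z)=s_iw$, then some $y'\in X$ has $\delta(x,y')=s_i$ and $\delta(y',z)=w$.
\end{enumerate}
\end{property}

\begin{defin}
Maximal flags $x$ and $y$ are \textbf{opposite} if $\delta(x,y)=w_0$. The \textbf{cotype} of a flag is the set of types that do not occur in it. Let $J\subsetneq\{1,\dots,n\}$ satisfy $J^{w_0}=J$. Two flags of cotype $J$ are \textbf{opposite} if they are contained in opposite maximal flags, and an \textbf{EKR-set} is a set of pairwise non-opposite flags of cotype $J$.
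\end{defin}

Throughout, $v$ is the number of flags of cotype $J$. Maximal flags are the case $J=\emptyset$.

\subsection{The opposition matrix}

For $w\in W$, let $A_w$ be the $01$-matrix of the relation $\delta(x,y)=w$. It acts on $\R^X$, which carries the standard inner product, and it is symmetric if $w$ is an involution. We write $T_i=A_{s_i}$ and $A=A_{w_0}$, and $\one$ for the all-one vector.

The matrix $T_i+I$ is block diagonal, with one all-one block for each $i$-panel. So $T_i$ has the eigenvalues $q_i$ and $-1$ and is invertible, and $T_if=q_if$ holds exactly when $f$ is constant on every $i$-panel. We include the proof of the following standard facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $w=s_{i_1}\cdots s_{i_l}$ is a reduced word, then $A_w=T_{i_1}\cdots T_{i_l}$.
\item[(b)] If $T_if=q_if$ for all $i$, then $f$ is constant.
\item[(c)] $A^2$ commutes with every $T_i$. If $w_0$ is central in $W$, then so does $A$.
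\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that $T_iA_w=A_{s_iw}$ when $\ell(s_iw)>\ell(w)$. The $(x,z)$-entry of $T_iA_w$ counts the $y$ with $\delta(x,y)=s_i$ and $\delta(y,z)=w$. By Property~\ref{property}, such a $y$ exists if and only if $\delta(x,z)=s_iw$. A second one $y'$ would satisfy $\delta(y',y)=s_i$ and hence $\delta(y',z)=s_iw\neq w$, so $y$ is unique.

(b) By (a), any two maximal flags are joined by a sequence in which consecutive members share a panel.

(c) Let $s_j=w_0s_iw_0$ and $w=w_0s_i=s_jw_0$. As $\ell(w)=N-1$, part (a) gives $A=A_wT_i=T_jA_w$, so that $AT_i=T_jA_wT_i=T_jA$. Likewise $AT_j=T_iA$. Both claims follow.
\end{proof}

Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$. Then
\begin{equation}\label{eq:product}
A=T_{i_1}\cdots T_{i_N}\qquad\text{and}\qquad A\one=k\one,\quad\text{where } k=q_{i_1}\cdots q_{i_N}.
\end{equation}
Call a subspace of $\R^X$ \textbf{invariant} if every $T_i$ maps it into itself. An invariant subspace is also preserved by $A$, and its orthogonal complement is invariant because the $T_i$ are symmetric. The next lemma is the determinant step of Springer's theorem.

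\begin{lemma}\label{lem:det}
Let $E$ be an invariant subspace of dimension $d>0$ on which $A^2$ acts as the scalar $\lambda^2$, and let $m_i$ be the rank of $T_i-q_iI$ on $E$. Then
\[|\lambda|=k\prod_{j=1}^N q_{i_j}^{-m_{i_j}/d}.\]
In particular, if $d\leq nm_i$ for all $i$, then $|\lambda|\leq k/k^{1/n}$.
\end{lemma}

\begin{proof}
On $E$, the matrix $T_i$ has the eigenvalue $-1$ with multiplicity $m_i$ and the eigenvalue $q_i$ with multiplicity $d-m_i$. Restrict \eqref{eq:product} to $E$ and take absolute values of determinants to get $|\lambda|^d=\prod_j q_{i_j}^{d-m_{i_j}}$.
\end{proof}

\subsection{Erd\H{o}s-Ko-Rado sets of flags}

The \textbf{blow-up} of a set $C$ of flags of cotype $J$ is the set of maximal flags that contain a member of $C$. Let $f_C\in\R^X$ be its characteristic vector. We use the Delsarte-Hoffman bound (see \cite{GM16}) in the following form, with the usual proof.

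\begin{prop}\label{prop:ratio}
Let $C$ be an EKR-set and $r>0$. If $f_C$ is orthogonal to all eigenvectors of $A$ with eigenvalue less than $-k/r$, in particular if there are none, then $|C|\leq v/(1+r)$.
\end{prop}

\begin{proof}
We may assume that $p=|C|/v>0$. All flags of cotype $J$ lie in equally many maximal flags, so $f_C=p\one+g$ with $g\perp\one$ and $\|g\|^2=p(1-p)|X|$. The vector $g$ is also orthogonal to the eigenvectors in question. As the blow-up contains no opposite flags,
\[0=f_C^\top Af_C=kp^2|X|+g^\top Ag\geq kp^2|X|-\frac{k}{r}\,p(1-p)|X|.\]
Hence $rp\leq 1-p$.
\end{proof}

\section{Proving the bounds}

The parts on reaching the bounds are included for completeness and are not used in the proofs of the upper bounds. The EKR-sets described there are those of \cite{DMM22}.

\subsection{Geometries with Weyl group $A_n$}

\subsubsection{The upper bound}

\begin{theorem}[{\cite[Theorems 3.1 and 3.6]{DMM22}}]\label{thm:A}
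Every EKR-set $C$ of flags of cotype $J=J^{w_0}$ in $\PG(n,q)$ satisfies
\[|C|\leq\frac{v}{1+q^{(n+1)/2}}.\]
\end{theorem}

We state the required estimate so that it covers type $D_n$ as well.

\begin{prop}\label{prop:simplylaced}
Suppose that the Dynkin diagram is connected with single bonds only, and that $q_i=q$ for all $i$. Then every eigenvalue $\lambda$ of $A$ on $\one^\perp$ satisfies $|\lambda|\leq k/q^{N/n}$.
\end{prop}

\begin{proof}
The space $E=\{f\in\one^\perp : A^2f=\lambda^2f\}$ has dimension $d>0$ and is invariant by Lemma~\ref{lem:basic}(c). For adjacent nodes $i$ and $j$, Lemma~\ref{lem:basic}(a) gives $(T_iT_j)T_i=T_j(T_iT_j)$, so $T_i$ and $T_j$ are similar on $E$. The diagram being connected, the $n$ maps $T_i-qI$ all have the same rank $m$ on $E$. By Lemma~\ref{lem:basic}(b) their common kernel in $E$ is zero, so $d\leq nm$. Now apply Lemma~\ref{lem:det} with $k=q^N$.
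\end{proof}

In type $A_n$ we have $N/n=(n+1)/2$. Proposition~\ref{prop:ratio} with $r=q^{(n+1)/2}$ therefore proves Theorem~\ref{thm:A}.

\subsubsection{Reaching the upper bound}

Let $n+1=2h$ and $h\notin J$. The $h$-spaces of opposite flags are complementary, so the flags whose $h$-space contains a given point form an EKR-set. Its density is $(q^h-1)/(q^{2h}-1)=1/(1+q^h)$, so it attains the bound, as does its dual.

\begin{remark}
The estimate in Proposition~\ref{prop:simplylaced} is exact for even $n$ as well. Let $f\neq 0$ be a vector in $\one^\perp$ that depends only on the point of a maximal flag. Each of the $q^n$ points off the hyperplane of a maximal flag $x$ lies in $k/q^n$ maximal flags opposite to $x$, and dually. Moreover, a point is missed by $q^n$ hyperplanes and two distinct points by $q^n-q^{n-1}$. Hence $Af$ depends only on the hyperplane, and $A^2f=(k/q^n)^2q^{n-1}f=\theta^2f$ with $\theta=k/q^{(n+1)/2}$. Since any two points lie on a hyperplane, $f$ does not depend only on the hyperplane. So $Af-\theta f$ is non-zero, and it is an eigenvector for $-\theta$.
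\end{remark}

\subsection{Geometries with Weyl group $B_n$}

Here $W$ is the group of signed permutations, acting from the right on sequences of length $n$. For $i<n$ the generator $s_i$ swaps the entries in positions $i$ and $i+1$, and $s_n$ negates the last entry. The element $w_0$ negates all entries. It is central, so every cotype $J$ satisfies $J^{w_0}=J$.

We need one reduced word for $w_0$. The word $c_i=s_is_{i+1}\cdots s_{n-1}$, which is empty for $i=n$, moves the entry in position $i$ to the end. So $u=c_nc_{n-1}\cdots c_1$ reverses a sequence, while $(c_ns_n)(c_{n-1}s_n)\cdots(c_1s_n)$ reverses it and negates every entry. Therefore
\begin{equation}\label{eq:word}
w_0=c_nc_{n-1}\cdots c_1\cdot(c_ns_n)(c_{n-1}s_n)\cdots(c_1s_n).
\end{equation}
This word has $n$ letters $s_n$ and $n(n-1)$ other letters. As $N=n^2$, it is reduced, and we use it in \eqref{eq:product}. In particular $k=q^{n(n+e-1)}$.

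\subsubsection{The upper bound}

\begin{theorem}[{\cite[Theorems 3.11 and 3.15]{DMM22}}]\label{thm:B}
Every EKR-set $C$ of flags of cotype $J$ in a polar space of rank $n$ with parameter $e$ satisfies
\[|C|\leq\begin{cases}
\dfrac{v}{1+q^{ne}} & \text{if $e\in\{0,\frac12\}$, $n$ is odd and $n\notin J$,}\\[3mm]
\dfrac{v}{1+q^{n+e-1}} & \text{otherwise.}
\end{cases}\]
\end{theorem}

The first case, in which the bound reads $v/2$ or $v/(1+q^{n/2})$, comes from the subspace
\[U=\{f\in\R^X : T_1f=\dots=T_{n-1}f=qf\ \text{ and }\ T_{n-1}T_nf=qT_nf\}.\]
This subspace is invariant. Indeed, let $f\in U$. By Lemma~\ref{lem:basic}(a), $T_n$ commutes with $T_1,\dots,T_{n-2}$, so all of $T_1,\dots,T_{n-1}$ act as $q$ on $\langle f,T_nf\rangle$. This span is preserved by $T_n$, which satisfies a quadratic equation, and so it lies in $U$.

\begin{lemma}\label{lem:B}
Every negative eigenvalue $\lambda$ of $A$ on $U^\perp$ satisfies $|\lambda|\leq k/q^{n+e-1}$.
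\end{lemma}

\begin{proof}
The space $E=\{f\in U^\perp : Af=\lambda f\}$ is invariant by Lemma~\ref{lem:basic}(c). In the notation of Lemma~\ref{lem:det}, it suffices to show that $d\leq nm_i$ for all $i$, since $k^{1/n}=q^{n+e-1}$.

First let $i<n$. As in Proposition~\ref{prop:simplylaced}, the maps $T_1,\dots,T_{n-1}$ are similar on $E$. Since $T_n$ is invertible on $E$, each of the $n$ maps
\[T_1-qI,\quad\dots,\quad T_{n-1}-qI,\quad (T_{n-1}-qI)T_n\]
has rank $m_i$ on $E$. Their common kernel is $E\cap U=0$, so $d\leq nm_i$.

Now let $i=n$. In the factorisation of $A$ given by \eqref{eq:word}, replace the $n$ factors $T_n$ by $q^eI$, one after the other. Each step changes the product by a matrix $L(T_n-q^eI)R$, where $L$ and $R$ preserve $E$, and this matrix has rank at most $m_n$ on $E$. Deleting the letters $s_n$ from \eqref{eq:word} leaves two copies of the reduced word $c_n\cdots c_1$ for $u$, so the final product is $q^{ne}A_u^2$. Hence $q^{ne}A_u^2-A$ has rank at most $nm_n$ on $E$. On the other hand, it acts on $E$ as $q^{ne}A_u^2+|\lambda|I$. This is positive definite, because $u$ is an involution and so $A_u$ is symmetric. Thus $d\leq nm_n$.
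\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $f$ is an eigenvector of $A$ with eigenvalue $\lambda<-k/q^{n+e-1}$. As $A$ preserves $U$ and $U^\perp$, Lemma~\ref{lem:B} shows that the component of $f$ in $U^\perp$ vanishes. On $U$, the factors $T_1,\dots,T_{n-1}$ act as $q$, so
\[\lambda f=Af=q^{n(n-1)}T_n^{\,n}f.\]
The symmetric matrix $T_n$ has the eigenvalues $q^e$ and $-1$, and $\lambda$ is negative. It follows that
\begin{equation}\label{eq:exception}
n\text{ is odd},\qquad T_nf=-f,\qquad \lambda=-q^{n(n-1)}=-k/q^{ne}.
\end{equation}
The assumption on $\lambda$ now says that $ne<n+e-1$, which is equivalent to $e<1$.

If $n$ is even or $e\geq1$, there is no such $f$. If $n\in J$, then $f_C$ is constant on $n$-panels, so $T_nf_C=q^ef_C$, and $f_C$ is orthogonal to every such $f$ by \eqref{eq:exception}. In these cases Proposition~\ref{prop:ratio} applies with $r=q^{n+e-1}$. In the remaining case $ne<n+e-1$, so \eqref{eq:exception} shows that no eigenvalue is less than $-k/q^{ne}$, and we take $r=q^{ne}$.
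\end{proof}

\subsubsection{Reaching the upper bound}

The polar space has $(q^{n+e-1}+1)(q^n-1)/(q-1)$ points. A generator thus contains the proportion $1/(1+q^{n+e-1})$ of the points and, by double counting, a point lies on the same proportion of the generators. Opposite flags have non-collinear points and disjoint generators. So the second bound of Theorem~\ref{thm:B} is attained for $1\notin J$ by the flags whose point lies in a given generator, and for $n\notin J$ by the flags whose generator contains a given point. For $e=0$ the first bound is attained by the flags whose generator lies in a given class, since for odd $n$ two generators of the same class always meet.

\begin{remark}\label{rem:exact}
When $n$ is even or $e\geq1$, these examples for $J=\emptyset$ show that the smallest eigenvalue of $A$ equals $-k/q^{n+e-1}$, as Proposition~\ref{prop:ratio} would otherwise apply with a larger $r$. In the other cases it equals $-k/q^{ne}$. To see this, fix a generator $G$ and let $f(x)=(-q^e)^{\dim(x_n\cap G)}$, where $x_n$ is the generator of $x$. Among the $q^e+1$ generators on an $(n-1)$-space $S$, the generator $\langle S,S^\perp\cap G\rangle$ meets $G$ in dimension $\dim(S\cap G)+1$ and the others meet $G$ in $S\cap G$. So $f$ sums to zero on every $n$-panel. Hence $T_nf=-f$, while $T_if=qf$ for $i<n$, and $Af=(-1)^nq^{n(n-1)}f$.
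\end{remark}

\subsection{Geometries with Weyl group $D_n$}

\subsubsection{The upper bound}

\begin{theorem}[{\cite[Theorems 3.24 and 3.25]{DMM22}}]\label{thm:D}
Every EKR-set $C$ of flags of cotype $J=J^{w_0}$ in the oriflamme complex of a hyperbolic quadric of rank $n$ satisfies
\[|C|\leq\frac{v}{1+q^{n-1}}.\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:simplylaced} applies with $N/n=n-1$, so we can take $r=q^{n-1}$ in Proposition~\ref{prop:ratio}.
\end{proof}

\subsubsection{Reaching the upper bound}

By the count for polar spaces with $e=0$, the bound is attained for $1\notin J$ by the flags whose point lies in a given generator. As in Remark~\ref{rem:exact}, the smallest eigenvalue of $A$ is therefore $-k/q^{n-1}$. If $n$ is even and the flags contain a generator of a given class, one can instead require this generator to contain a given point. For $n=4$, triality produces further examples from these.

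\subsection{Conclusion and further research}

The authors of \cite{DMM22} ask why the smallest eigenvalue nearly always comes from the reflection representation. Our proof gives a reason. By Lemma~\ref{lem:det}, the absolute value of an eigenvalue can only decrease when the ratios $m_i/d$ increase. We showed that for a negative eigenvalue all of these ratios are at least $1/n$, apart from the subspace $U$ in type $B_n$. In the reflection representation of the Iwahori-Hecke algebra \cite{CIK71} one has $d=n$ and $m_i=1$, so all of these inequalities are equalities at once. This also explains why the three bounds, outside the exceptional case, have the common form $v/(1+k^{1/n})$.

Proposition~\ref{prop:simplylaced} applies without change to the buildings of type $E_6$, $E_7$ and $E_8$ over $\mathbb{F}_q$, where $N=36$, $63$ and $120$. It gives the bounds $v/(1+q^6)$, $v/(1+q^9)$ and $v/(1+q^{15})$ without recourse to character tables. Our method does not list the whole spectrum of opposition, for which the algorithms of \cite{DMM22} remain the appropriate tool.

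Finally, the general classification results in \cite{DHMM25,HLM24} assume that $q$ is large in terms of $n$.

\begin{prob}
Can the case of equality in the rank estimates be used to classify the EKR-sets attaining the bounds for all $q$?
\end{prob}

\end{document}
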